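\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IPC}{\mathsf{IPC}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\WKP}{\mathsf{WKP}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\Val}{\mathcal{V}(P)}
\newcommand{\val}{\operatorname{val}}
\newcommand{\team}{\operatorname{team}}
\newcommand{\Lab}{\operatorname{Lab}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\fun}{\mathsf{fun}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\seq}{\Rightarrow}

\title{Undecidable Admissibility and Exact Complexity\\ for the Kreisel--Putnam Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

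\begin{document}
\maketitle

\begin{abstract}
The Kreisel--Putnam logic $\KP$ is a decidable intermediate logic closely related to inquisitive logic. We prove that the admissibility of inference rules in $\KP$ is undecidable, and in fact $\Pi^0_1$-complete. The same holds for an intermediate logic of depth four that is finitely axiomatized, locally tabular and coNP-complete. To our knowledge, these are the first decidable intermediate logics with an undecidable admissibility problem. We also give a terminating cut-free labelled sequent calculus for $\KP$, and show that theoremhood in $\KP$ is co2NEXPTIME-complete. The proofs use team semantics over finitely many atoms.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines the complexity of two decision problems for the Kreisel--Putnam logic: whether a formula is a theorem, and whether a rule is admissible. The logic $\KP$ extends intuitionistic propositional logic $\IPC$ by the axiom
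\[
(\neg p\to q\vee r)\to(\neg p\to q)\vee(\neg p\to r).
\]
It was introduced in \cite{KP57} to show that a proper extension of $\IPC$ can have the disjunction property, and Gabbay \cite{Gab70} proved it decidable. Its axiom reappears as the split axiom of inquisitive logic \cite{CR11}.

A rule is \emph{admissible} in a logic if the theorems are closed under all its substitution instances. Friedman \cite[Problem~40]{Fri75} asked whether admissibility in $\IPC$ is decidable, and Rybakov \cite{Ryb84b} proved that it is. Later work provided an algorithm based on unification \cite{Ghi99}, an explicit basis \cite{Iem01} and the exact complexity \cite{Jer07}. Decidability has been established for many other logics, including the logic of the weak excluded middle \cite{Bab92} and all tabular logics (see \cite{Ryb97}). In modal logic there are decidable systems with an undecidable admissibility problem. The first was constructed by Chagrov \cite{Cha92}, and natural examples with a universal modality were found by Wolter and Zakharyaschev \cite{WZ08}. As far as we know, it has remained open whether this can happen for an intermediate logic.

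The exact complexity of theoremhood in $\KP$ also appears to have been open. Like $\IPC$ \cite{Sta79}, every intermediate logic with the disjunction property is PSPACE-hard \cite[Ch.~18]{CZ97}. We know of no stronger hardness result for $\KP$.

Our starting point is the work of Barbero, Girlando, M\"uller and Yang \cite{BGMY26} on labelled calculi for team logics. They exploit the fact that $k$ atoms admit only $2^k$ valuations. Every non-empty team can therefore be named by one set of $2^k$ variables, whose values need not be distinct. Proof search only visits subsets of this label, and a saturated branch yields a countermodel. Similar labels were used by Litak and Sano \cite{LS25}.

The obstacle to applying this idea to $\KP$ is that a point of a Kripke model is not determined by the team of valuations above it. We therefore pair each set label with a node of a tree, and show that the tree only needs linear height. This places $\KP$ in co2NEXPTIME. The same freedom lets a model store a tile at each of doubly exponentially many teams, which gives the matching lower bound. For admissibility, we apply the finiteness of the set of valuations to the atoms of a \emph{substitution}. A substitution that refutes a suitable rule defines successor functions on these valuations. Their cycles form a tiled torus, whose size has no computable bound in terms of the rule. Table~\ref{tab:results} lists the results.

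The closest earlier work on this last point is the recent proof, by Almeida and Knudstorp \cite{AK26} and independently by Pawlowski \cite{Paw26}, that Medvedev's logic $\ML$ is undecidable. The idea of extracting a periodic tiling from cycles in a finite Medvedev frame is due to them. Their reductions concern theoremhood, so they cannot work for the decidable logic $\KP$. Our additional step uses the fact that a \emph{provable} premise holds in every model of the logic. We can thus enlarge a countermodel of the conclusion and read the consequences off teams with two members. In the converse direction we use a substitution of the kind introduced by Levin and Prucnal for $\ML$ (see \cite{Pre24}).

Section~\ref{sec:prelim} fixes the logics and their semantics. Section~\ref{sec:calculus} introduces the calculus, and Section~\ref{sec:search} proves termination and completeness. Section~\ref{sec:complexity} contains the lower bound. Section~\ref{sec:adm} treats admissibility, and its undecidability proof depends on Section~\ref{sec:prelim} only.

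\begin{table}[t]
\centering\small
\caption{Complexity of the two problems. All entries are completeness results.}\label{tab:results}
\begin{tabular}{llll}
\hline
\textbf{Logic} & \textbf{Extra axioms} & \textbf{Theoremhood} & \textbf{Admissibility}\\
\hline
$\IPC$ & none & PSPACE \cite{Sta79} & coNEXPTIME \cite{Jer07}\\
$\KP$ & $\mathsf{kp}$ & co2NEXPTIME (Thm.~\ref{thm:complexity}) & $\Pi^0_1$ (Thm.~\ref{thm:adm})\\
$\WKP_d$, $d\geq4$ & $\mathsf{wkp}$, $\mathsf{bd}_d$ & coNP (Prop.~\ref{prop:conp}) & $\Pi^0_1$ (Thm.~\ref{thm:adm})\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Our general reference is \cite{CZ97}. Formulas are built from atoms and $\bot$ by $\wedge,\vee,\to$, and $\neg\varphi$ abbreviates $\varphi\to\bot$. Our $\vee$ corresponds to the global disjunction of \cite{BGMY26}; we do not use the tensor. An \emph{intermediate logic} is a consistent set of formulas that includes $\IPC$ and is closed under modus ponens and substitution. A rule $\varphi/\psi$ is \emph{admissible} in a logic $L$ if $\varphi^\sigma\in L$ implies $\psi^\sigma\in L$ for every substitution $\sigma$.

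The \emph{size} of a formula is its number of distinct subformulas. Sharing subformulas does not affect the complexity of a logic. Indeed, take a fresh atom $q_\chi$ for each compound subformula $\chi$ of $\varphi$, and put $q_\chi=\chi$ for atoms and $\bot$. Let $\delta$ be the conjunction of the equivalences $q_{\chi\circ\theta}\leftrightarrow(q_\chi\circ q_\theta)$. Then $\varphi\in L$ iff $(\delta\to q_\varphi)\in L$.

Let $\mathsf{kp}$ be the axiom displayed in Section~\ref{sec:intro}. The \emph{weak Kreisel--Putnam axiom} $\mathsf{wkp}$ is its instance
\[
(\neg p\to\neg q\vee\neg r)\to(\neg p\to\neg q)\vee(\neg p\to\neg r).
\]
Put $\mathsf{bd}_0=\bot$ and $\mathsf{bd}_{d+1}=p_{d+1}\vee(p_{d+1}\to\mathsf{bd}_d)$. We study the logics
\[
\KP=\IPC+\mathsf{kp}\qquad\text{and}\qquad\WKP_d=\IPC+\mathsf{wkp}+\mathsf{bd}_d\quad(d\geq4).
\]

By a \emph{frame} we always mean a \emph{finite} non-empty poset. A \emph{model} is a frame with a persistent valuation, and $\Vdash$ denotes intuitionistic forcing. A point \emph{refutes} the formulas that it does not force. An \emph{$L$-frame} is a frame validating $L$, and an \emph{$L$-model} is a model on such a frame. The \emph{depth} of a point is the largest number of points in a chain starting at it. We write $\max(w)$ for the set of maximal points $x\geq w$. Forcing at a maximal point is classical, and
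\begin{equation}\label{eq:neg}
w\Vdash\neg\varphi\quad\text{iff}\quad\text{no point of $\max(w)$ forces $\varphi$.}
\end{equation}

We use the following known results. A frame validates $\mathsf{bd}_d$ iff all its points have depth at most $d$, and every logic containing some $\mathsf{bd}_d$ is locally tabular (see \cite{CZ97}). In particular, $\WKP_d$ has the finite model property. So does $\KP$ \cite{Gab70}. Thus, for each of these logics $L$, a formula belongs to $L$ iff it is forced everywhere in all $L$-models. The next lemma is standard; a proof is included in Appendix~\ref{app:frames}.

\begin{lemma}[Frame Conditions]\label{lem:frames}\leavevmode
\begin{enumerate}
\item A frame validates $\mathsf{kp}$ iff, for every $w$ and every non-empty $S\subseteq\max(w)$, the set $\{u\geq w\mid\max(u)\subseteq S\}$ has a least element. This element is denoted by $w|S$, and it satisfies $\max(w|S)=S$.
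\item A frame validates $\mathsf{wkp}$ iff, for every $w$ and all $x,y\in\max(w)$, there is some $u\geq w$ with $\max(u)=\{x,y\}$.
\end{enumerate}
\end{lemma}

Let $P$ be a finite set of atoms and $\Val$ the set of valuations $P\to\{0,1\}$. A \emph{team} is a non-empty subset of $\Val$. The \emph{team model} over $P$ consists of all teams, ordered by $\supseteq$, where $T$ forces $p$ iff $v(p)=1$ for all $v\in T$. Forcing in this model is the usual team semantics, and we write it as $T\models\varphi$. The non-empty subsets of a finite set, ordered by $\supseteq$, form a \emph{Medvedev frame}, and $\ML$ is the logic of these frames. Lemma~\ref{lem:frames} gives $\KP\subseteq\ML$.

In an arbitrary model, $\val(x)\in\Val$ denotes the valuation of $P$ at a maximal point $x$. We put $\team(w)=\{\val(x)\mid x\in\max(w)\}$.

\begin{lemma}\label{lem:team}
Let $\chi$ be built by $\wedge,\vee,\to$ from negated formulas over $P$. For every point $w$ of a $\KP$-model, $w\Vdash\chi$ iff $\team(w)\models\chi$.
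\end{lemma}

\begin{proof}
By induction on $\chi$, with \eqref{eq:neg} as the base case. For implications, observe that by Lemma~\ref{lem:frames}(1) the teams of the points above $w$ are exactly the subteams of $\team(w)$.
\end{proof}

Both of our lower bounds use tilings. A \emph{tile system} is a triple $\mathcal D=(D,C_X,C_Y)$, where $D$ is a finite non-empty set and $C_X,C_Y\subseteq D\times D$. A \emph{grid} is given by two index sets $I_X,I_Y$. It is a \emph{square} of side $M$ if both are $\{0,\dots,M-1\}$, and a \emph{torus} if each is a cyclic group $\mathbb Z_{2j}$ for some $j\geq1$. The \emph{lines} of the grid are the pairs $\ell=(A,i)$ with \emph{axis} $A\in\{X,Y\}$ and \emph{number} $i\in I_A$. We write $\ell^+=(A,i+1)$ if this line exists. Two lines \emph{cross} if their axes differ. A \emph{tiling} assigns a tile $\tau(\ell,m)=\tau(m,\ell)\in D$ to each pair of crossing lines, so that
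\[
(\tau(\ell,m),\tau(\ell^+,m))\in C_A\quad\text{whenever $\ell$ has axis $A$ and $\ell^+$ exists.}
\]

\begin{theorem}[Tiling Problems]\label{thm:tiling}\leavevmode
\begin{enumerate}
\item Given $\mathcal D$, a tile $t_0$ and $n\geq1$ in unary, it is 2NEXPTIME-hard to decide whether the square of side $2^{2^n}$ has a tiling with $t_0$ at the crossing of the two lines numbered $0$.
\item The set of tile systems that tile some torus is $\Sigma^0_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is the usual encoding of non-deterministic computations, with one configuration per row and the input built into the tiles; see \cite{vEB97} and \cite[Sect.~6.1]{BGG97}. For part (2), see \cite{GK72,Jea10}. Requiring even periods is harmless, since periods can be doubled.
\end{proof}

The line $(A,i)$ has the \emph{sort} $A_{i\bmod2}$. The letters $s,r$ will range over the four sorts $X_0,X_1,Y_0,Y_1$. We write $\bar s$ for the other sort on the axis of $s$, and $C_s$ for the relation of that axis. Two sorts \emph{cross} if their axes differ. Section~\ref{sec:complexity} also uses an auxiliary fifth sort $Z$.

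Fix three atoms $c_1,c_2,c_3$. We identify the five sorts with the double negations of five distinct complete conjunctions of literals in these atoms, and we put $[s,r]=\neg\neg(s\vee r)$. A valuation or a maximal point \emph{has sort} $s$ if it satisfies $s$; it has at most one sort. By \eqref{eq:neg}, a point $w$ refutes $\neg s$ iff some point of $\max(w)$ has sort $s$. It forces $[s,r]$ iff every point of $\max(w)$ has sort $s$ or $r$. Tiles are treated as further atoms.

\section{A Labelled Sequent Calculus}\label{sec:calculus}

As in \cite[Sect.~6]{BGMY26}, we use variables $v$ that stand for valuations, and we let $\pi,\rho$ range over finite sets of variables. Here these sets are non-empty. A \emph{node} is a finite sequence of natural numbers. The empty sequence is $\varepsilon$, and $a\sqsubseteq b$ means that $a$ is a prefix of $b$. A \emph{child} of $a$ extends $a$ by one number.

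\begin{definition}[Labels]
A \emph{label} is a variable $v$ or a pair $a\pi$, where $a$ is a node. Labels are partially ordered by the following clauses:
\[
a\pi\preceq b\rho\ \text{ if $a\sqsubseteq b$ and $\rho\subseteq\pi$};\qquad a\pi\preceq v\ \text{ if $v\in\pi$};\qquad v\preceq v.
\]
\end{definition}

Informally, $a\pi$ is the restriction of the point $a$ to the maximal points named in $\pi$. A \emph{sequent} $\mathcal S$ has the form $\Gamma\seq\Delta$, where $\Gamma$ and $\Delta$ are finite sets of labelled formulas $x:\varphi$. The set $\Lab(\mathcal S)$ consists of the labels occurring in $\mathcal S$, together with all $a\rho$ with $\rho\subseteq\pi$ and all $v\in\pi$, for each $a\pi$ occurring in $\mathcal S$.

\begin{figure}[t]
\small
\begin{gather*}
\frac{}{x:\varphi,\Gamma\seq\Delta,x:\varphi}\,\mathsf{ax}\qquad
\frac{}{x:\bot,\Gamma\seq\Delta}\,\mathsf{ax}_\bot\qquad
\frac{y:\varphi,\Gamma\seq\Delta}{x:\varphi,\Gamma\seq\Delta}\,\mathsf{mon}\\[1.5ex]
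\frac{x:\varphi,x:\psi,\Gamma\seq\Delta}{x:\varphi\wedge\psi,\Gamma\seq\Delta}\,{\wedge_L}\qquad
\frac{\Gamma\seq\Delta,x:\varphi\qquad\Gamma\seq\Delta,x:\psi}{\Gamma\seq\Delta,x:\varphi\wedge\psi}\,{\wedge_R}\\[1.5ex]
\frac{x:\varphi,\Gamma\seq\Delta\qquad x:\psi,\Gamma\seq\Delta}{x:\varphi\vee\psi,\Gamma\seq\Delta}\,{\vee_L}\qquad
\frac{\Gamma\seq\Delta,x:\varphi,x:\psi}{\Gamma\seq\Delta,x:\varphi\vee\psi}\,{\vee_R}\\[1.5ex]
\frac{\Gamma\seq\Delta,x:\varphi\qquad x:\psi,\Gamma\seq\Delta}{x:\varphi\to\psi,\Gamma\seq\Delta}\,{\to_L}\qquad
\frac{\Gamma\seq\Delta,x:\psi}{\Gamma\seq\Delta,x:\varphi\to\psi}\,{\to_0}\\[1.5ex]
\frac{v:\varphi,\Gamma\seq\Delta}{\Gamma\seq\Delta,v:\varphi\to\psi}\,{\to_1}\qquad
\frac{[\,b\rho:\varphi,\Gamma\seq\Delta,b\rho:\psi\,]_{\emptyset\neq\rho\subseteq\pi}}{\Gamma\seq\Delta,a\pi:\varphi\to\psi}\,{\to_R}
\end{gather*}
\emph{Side conditions:} In $\mathsf{mon}$, we require $x\preceq y$ and $y\in\Lab(\mathcal S)$, where $\mathcal S$ is the conclusion. In $\to_R$, the node $b$ is a child of $a$ that does not occur in the conclusion. Every premise also retains the principal formula, which is not displayed.
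\caption{The calculus $\mathsf{GKP}$.}\label{fig:rules}
\end{figure}

Figure~\ref{fig:rules} defines the calculus $\mathsf{GKP}$. The rule $\to_R$ has one premise for each non-empty $\rho\subseteq\pi$. It combines the right implication rule of \cite[Sect.~6]{BGMY26} with a fresh prefix in the style of Fitting \cite{Fit83}.

\begin{definition}
Let $\varphi$ have $k$ atoms, and let $\pi_0$ be a set of $2^k$ variables. A \emph{proof search tree} for $\varphi$ is obtained from the root $\seq\varepsilon\pi_0:\varphi$ by applying rules backwards finitely often. The formula is \emph{provable} if it has such a tree whose leaves are all axioms.
\end{definition}

In every sequent of a proof search tree, the variables belong to $\pi_0$, the formulas are subformulas of $\varphi$, and the set of nodes is closed under prefixes.

\begin{lemma}[Soundness]\label{lem:sound}
Every formula provable in $\mathsf{GKP}$ belongs to $\KP$.
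\end{lemma}

\begin{proof}
Let $\mathcal S=(\Gamma\seq\Delta)$ occur in a proof search tree. An \emph{interpretation} of $\mathcal S$ in a $\KP$-model is a map $I$ that sends the nodes of $\mathcal S$ to points and the variables of $\pi_0$ to maximal points, subject to two conditions:
\begin{itemize}
\item $I(a)\leq I(b)$ whenever $a\sqsubseteq b$;
\item $I[\pi]\subseteq\max(I(a))$ whenever $a\pi\in\Lab(\mathcal S)$.
\end{itemize}
Put $I(a\pi)=I(a)|I[\pi]$. Then $I$ is monotone on $\Lab(\mathcal S)$. For if $a\pi\preceq b\rho$, then $I(b\rho)\geq I(a)$ and $\max(I(b\rho))=I[\rho]\subseteq I[\pi]$, whence $I(b\rho)\geq I(a\pi)$. And if $v\in\pi$, then $I(v)\in\max(I(a\pi))$. We say that $I$ \emph{falsifies} $\mathcal S$ if $I(x)\Vdash\chi$ for all $x:\chi$ in $\Gamma$, and $I(x)\nVdash\chi$ for all $x:\chi$ in $\Delta$.

No axiom can be falsified. We claim that, if the conclusion of a rule is falsified, then so is one of its premises. For $\mathsf{mon}$ this follows from monotonicity, for $\to_0$ from persistence, and for $\to_1$ from the maximality of $I(v)$. The cases of $\wedge$, $\vee$ and $\to_L$ are immediate. For $\to_R$, choose $u\geq I(a\pi)$ that forces the antecedent and refutes the consequent. Let $\rho=\{v\in\pi\mid I(v)\in\max(u)\}$. As $\max(u)\subseteq I[\pi]$, we have $I[\rho]=\max(u)$. Setting $I(b)=u$ gives $I(b\rho)=u$ and falsifies the premise for $\rho$.

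Now let $\varphi\notin\KP$, and take a $\KP$-model with a point $w$ refuting $\varphi$. Identify those maximal points that agree on the $k$ atoms of $\varphi$. The quotient map is a surjective p-morphism, so it preserves frame validity and the refutation of $\varphi$. Hence we may assume $|\max(w)|\leq2^k$. Any $I$ with $I(\varepsilon)=w$ and $I[\pi_0]=\max(w)$ falsifies the root. By the claim, every proof search tree for $\varphi$ has a leaf that is not an axiom.
\end{proof}

\section{Proof Search}\label{sec:search}

Consider a branch with topmost sequent $\Gamma\seq\Delta$. An application of $\to_R$ to $a\pi:\chi\to\theta$ is \emph{redundant} if $a\pi:\chi$ is in $\Gamma$, or if $\to_R$ has already been applied to this labelled formula on the branch. An application of another rule is \emph{redundant} if one of its premises equals its conclusion.

\begin{definition}[Saturated Branch]
A branch is \emph{saturated} if its topmost sequent is not an axiom and all rule applications to that sequent are redundant.
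\end{definition}

The search procedure starts with the root for $\varphi$. As long as some branch neither ends in an axiom nor is saturated, it extends that branch by a non-redundant application. It chooses $\to_R$ only if no other non-redundant application is available on the branch.

\begin{lemma}[Termination]\label{lem:term}
The procedure terminates. If $\varphi$ has size $n$, then every branch has length at most $2^{2^{O(n)}}$, and $|\Lab(\mathcal S)|\leq2^{2^{O(n)}}$ for every sequent $\mathcal S$ on it.
\end{lemma}

\begin{proof}
Fix a branch and let $N=|\pi_0|\leq2^n$. Each node $b\neq\varepsilon$ enters the branch through $\to_R$, with a formula $b\pi_b:\chi_b$ on the left. Put $\pi_\varepsilon=\pi_0$. By inspection of the rules, each label $b\rho$ satisfies $\rho\subseteq\pi_b$, and $b\sqsubseteq a$ implies $\pi_a\subseteq\pi_b$.

Suppose that a node $c$ is introduced by applying $\to_R$ to $a\pi:\chi_c\to\theta$, and let $\varepsilon\neq b\sqsubseteq a$. Then $b\pi_b\preceq a\pi$. All applications of $\mathsf{mon}$ are redundant at this stage, so $a\pi:\chi_b$ is on the left. Since the application of $\to_R$ is not redundant, $\chi_c\neq\chi_b$. Thus the non-empty prefixes of a node are associated with distinct subformulas, and every node has length at most $n$.

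A node $a$ has at most one child for each labelled implication $a\pi:\chi\to\theta$, hence at most $n2^N$ children. Therefore
\[
|\Lab(\mathcal S)|\leq(n2^N)^{n+1}\cdot2^N+N\leq2^{2^{O(n)}}.
\]
Each step adds a new labelled subformula to one side of the sequent, which bounds the length of the branch. Since the tree is finitely branching, it is finite.
\end{proof}

\begin{lemma}[Countermodels]\label{lem:counter}
Let $\mathcal S=(\Gamma\seq\Delta)$ be the topmost sequent of a saturated branch for $\varphi$. Then $(\Lab(\mathcal S),\preceq)$ is a $\KP$-frame that does not validate $\varphi$.
\end{lemma}

\begin{proof}
The maximal labels are the variables, and $\max(a\pi)=\pi$. If $\emptyset\neq\rho\subseteq\pi$, then $a\rho$ is the least label $y\succeq a\pi$ with $\max(y)\subseteq\rho$. So the frame is a $\KP$-frame by Lemma~\ref{lem:frames}(1).

Let $x\Vdash p$ iff $x:p$ is in $\Gamma$. This valuation is persistent, by saturation under $\mathsf{mon}$. We show by induction on $\psi$ that $x\Vdash\psi$ if $x:\psi$ is in $\Gamma$, and $x\nVdash\psi$ if $x:\psi$ is in $\Delta$. For atoms and $\bot$, use that $\mathcal S$ is not an axiom. For $\wedge$ and $\vee$, use saturation under their rules. Let $\psi=\chi\to\theta$.

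\emph{Case 1:} $x:\psi$ is in $\Gamma$. For each $y\succeq x$, saturation under $\mathsf{mon}$ and $\to_L$ puts $y:\chi$ in $\Delta$ or $y:\theta$ in $\Gamma$. Hence $y\nVdash\chi$ or $y\Vdash\theta$.

\emph{Case 2:} $x:\psi$ is in $\Delta$. By $\to_0$, also $x:\theta$ is in $\Delta$. If $x:\chi$ is in $\Gamma$, then $x$ itself forces $\chi$ and refutes $\theta$. By $\to_1$, this covers the case that $x$ is a variable. Otherwise $\to_R$ has been applied to $x:\psi$. It has introduced a label above $x$ that forces $\chi$ and refutes $\theta$.

Since $\varepsilon\pi_0:\varphi$ is in $\Delta$, the model refutes $\varphi$.
\end{proof}

\begin{theorem}[Soundness and Completeness]\label{thm:upper}
A formula is provable in $\mathsf{GKP}$ iff it belongs to $\KP$. Every non-theorem of size $n$ is refuted on a $\KP$-frame with at most $2^{2^{O(n)}}$ points, and $\KP$ is in co2NEXPTIME.
\end{theorem}

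\begin{proof}
By Lemma~\ref{lem:term}, the search ends with a proof or with a saturated branch. In the first case $\varphi\in\KP$, by Lemma~\ref{lem:sound}. In the second, Lemma~\ref{lem:counter} gives a countermodel of the stated size. A non-deterministic machine can thus recognize non-theorems by following a single branch, guessing a premise at each step. Each step takes time polynomial in $n$ and $|\Lab(\mathcal S)|$, so the total time is $2^{2^{O(n)}}$.
\end{proof}

\section{Complexity}\label{sec:complexity}

We now show that this upper bound is optimal. Fix an instance $(\mathcal D,t_0,n)$ of the problem in Theorem~\ref{thm:tiling}(1), and let $P=\{c_1,c_2,c_3,p_0,\dots,p_n\}$. A valuation of one of the five sorts is written as a triple $(\kappa,i,\beta)$. Here $\kappa$ is its sort, the \emph{address} $i<2^n$ is given in binary by $p_1,\dots,p_n$, and the \emph{digit} $\beta$ is the value of $p_0$.

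The number of a line $\ell$ has $2^n$ binary digits $\ell_0,\ell_1,\dots$, the least significant coming first. For either sort $s$ on the axis of $\ell$, we call the team
\[
K_s(\ell)=\{(s,i,\ell_i)\mid i<2^n\}
\]
a \emph{code} of $\ell$. Consider the following condition on addresses $i,j$ and digits $\beta,\beta'$:
\begin{equation}\label{eq:succ}
(\beta,\beta')=(1,0)\text{ if }i<j,\qquad(\beta,\beta')=(0,1)\text{ if }i=j,\qquad\beta=\beta'\text{ if }i>j.
\end{equation}
For lines $\ell,\ell'$ on the same axis, $\ell'=\ell^+$ iff there is a $j<2^n$ such that \eqref{eq:succ} holds for all $i$ with $\beta=\ell_i$ and $\beta'=\ell'_i$.

\begin{lemma}\label{lem:gadgets}
For every formula $\alpha$ over $P$ and every sort $s$, one can construct in polynomial time formulas $\gap(\alpha)$, $\fun(s)$ and $\nxt(s)$ of the form required in Lemma~\ref{lem:team}, such that for all teams $T$:
\begin{enumerate}
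\item $T\not\models\gap(\alpha)$ iff every address occurs in a member of $T$ that satisfies $\alpha$;
\item $T\models\fun(s)$ iff any two members of $T$ of sort $s$ with the same address have the same digit;
\item $T\models\nxt(s)$ iff \eqref{eq:succ} holds for all $(s,i,\beta),(\bar s,i,\beta'),(Z,j,\gamma)\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p^0=\neg p$, $p^1=\neg\neg p$ and ${?p}=p^0\vee p^1$. A team satisfies $?p$ iff its members agree on $p$.

(1) Put $g_{n+1}=\neg\alpha$ and $g_j=(p_j^0\to g_{j+1})\vee(p_j^1\to g_{j+1})$ for $1\leq j\leq n$. By downward induction on $j$, we have $T\not\models g_j$ iff every assignment to $p_j,\dots,p_n$ occurs in a member of $T$ satisfying $\alpha$. Take $\gap(\alpha)=g_1$, which has only $O(n)$ more subformulas than $\alpha$.

(2) Take the dependence formula $\fun(s)=(s\wedge{?p_1}\wedge\dots\wedge{?p_n})\to{?p_0}$.

(3) For valuations $(s,i,\beta)$, $(\bar s,i',\beta')$ and $(Z,j,\gamma)$, the condition ``$i\neq i'$ or \eqref{eq:succ}'' is computed from their bits by a Boolean circuit of size $O(n)$. We may assume that negations occur only at the inputs. Replace each input literal ``$p$ has value $\eta$ in the valuation of sort $\kappa$'' by the formula $\kappa\to p^\eta$, and call the result $B_s$. Let
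\[
\nxt(s)=\Bigl(\bigwedge_{\kappa\in\{s,\bar s,Z\}}\ \bigwedge_{p\in P}(\kappa\to{?p})\Bigr)\to(B_s\vee\neg s\vee\neg\bar s\vee\neg Z).
\]
A subteam satisfies the antecedent iff it has at most one member of each of the three sorts. If one of these sorts is missing, it satisfies the consequent. Otherwise it satisfies the consequent iff the circuit accepts its members of these three sorts.
\end{proof}

Let $\Phi$ be the conjunction of the following formulas, for all crossing sorts $s,r$ and all pairs of tiles $(t,t')\notin C_s$:
\begin{align}
&[s,r]\wedge\fun(s)\wedge\fun(r)\to{\textstyle\bigvee}D,\tag{S1}\\
&\nxt(s)\wedge([s,r]\to t)\wedge([\bar s,r]\to t')\to\gap(s)\vee\gap(\bar s)\vee\gap(r)\vee\neg Z,\tag{S2}\\
&[X_0,Y_0]\wedge\neg p_0\to t_0.\tag{S3}
\end{align}
Let $\Psi$ be the disjunction of $\gap(\kappa\wedge p_0)$ and $\gap(\kappa\wedge\neg p_0)$ over all five sorts $\kappa$. A team refutes $\Psi$ iff it contains all triples $(\kappa,i,\beta)$.

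\begin{lemma}\label{lem:square1}
If the instance has a tiling, then $(\Phi\to\Psi)\notin\ML$.
\end{lemma}

\begin{proof}
Let $\tau$ be a tiling. We extend the team model over $P$ to the tile atoms. Let $T$ force $t$ iff $\tau(\ell,m)=t$ for all crossing lines $\ell,m$ that both have a code included in $T$. This valuation is persistent, and $\Val$ refutes $\Psi$. We check that $\Phi$ holds everywhere.

A team satisfying the antecedent of (S1) includes at most one code for each axis, so it forces some tile. A team satisfying the antecedent of (S3) includes only codes of lines numbered $0$, so it forces $t_0$.

Suppose that $T$ forces the antecedent of (S2) and refutes its consequent. Then $T$ includes codes $K_s(\ell)$, $K_{\bar s}(\ell')$ and $K_r(m)$, and it has a member of sort $Z$. From $\nxt(s)$ we get $\ell'=\ell^+$. The subteam $K_s(\ell)\cup K_r(m)$ forces $[s,r]$ and hence $t$, so $\tau(\ell,m)=t$. Likewise $\tau(\ell^+,m)=t'$. This contradicts $(t,t')\notin C_s$.
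\end{proof}

\begin{lemma}\label{lem:square2}
If $(\Phi\to\Psi)\notin\KP$, then the instance has a tiling.
\end{lemma}

\begin{proof}
Let $w$ be a point of a $\KP$-model that forces $\Phi$ and refutes $\Psi$. By Lemma~\ref{lem:team}, for each triple $v$ we can choose $g(v)\in\max(w)$ with $\val(g(v))=v$. For a non-empty set $T$ of triples, put $w_T=w|g[T]$. Then $w_T\Vdash\Phi$ and $\team(w_T)=T$.

Write $K(\ell)$ for $K_s(\ell)$, where $s$ is the sort of $\ell$. For crossing lines $\ell,m$, let $w_{\ell m}=w_{K(\ell)\cup K(m)}$. By Lemma~\ref{lem:team} and (S1), this point forces some tile, and we choose one as $\tau(\ell,m)=\tau(m,\ell)$. By (S3), we may choose $t_0$ when both lines have number $0$.

Let $\ell,m$ be crossing lines of sorts $s,r$ such that $\ell^+$ exists. Let $j$ be least with $\ell_j=0$, and put
\[
T=K(\ell)\cup K(\ell^+)\cup K(m)\cup\{(Z,j,0)\}.
\]
By Lemmas~\ref{lem:team} and~\ref{lem:gadgets}, $w_T$ forces $\nxt(s)$ and refutes the consequent of (S2). If $u\geq w_T$ forces $[s,r]$, then $u\geq w$ and $\max(u)\subseteq g[K(\ell)\cup K(m)]$. Since $w_{\ell m}$ is the \emph{least} such point, $u\geq w_{\ell m}$. Hence $w_T\Vdash[s,r]\to\tau(\ell,m)$. In the same way, $w_T\Vdash[\bar s,r]\to\tau(\ell^+,m)$. Now (S2) yields $(\tau(\ell,m),\tau(\ell^+,m))\in C_s$.
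\end{proof}

\begin{theorem}[Complexity of $\KP$]\label{thm:complexity}
Every logic $L$ with $\KP\subseteq L\subseteq\ML$ is co2NEXPTIME-hard. The logic $\KP$ is co2NEXPTIME-complete.
\end{theorem}

\begin{proof}
The formula $\Phi\to\Psi$ is computable in polynomial time. By Lemmas~\ref{lem:square1} and~\ref{lem:square2}, it belongs to $L$ iff the instance has no tiling. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

The bound on countermodels in Theorem~\ref{thm:upper} is also optimal, by a counting argument of a familiar kind (cf.\ \cite[Ch.~18]{CZ97}). The non-theorem $\Psi$ has size $O(n)$, and every $\KP$-model refuting it contains at least $2^{2^n}$ distinct points $w_T$. The logics $\WKP_d$ are much simpler, as we verify in Appendix~\ref{app:conp}.

\begin{proposition}\label{prop:conp}
For every $d\geq4$, the logic $\WKP_d$ is coNP-complete.
\end{proposition}

\section{Admissible Rules}\label{sec:adm}

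Throughout this section, $L$ is either $\KP$ or one of the logics $\WKP_d$ with $d\geq4$. Fix a tile system $\mathcal D$. Besides $c_1,c_2,c_3$ and the tiles, we use an atom $e$ and an atom $q_s$ for each of the four sorts. Let $\Lambda_{\mathcal D}$ be the conjunction of the following formulas, for all crossing sorts $s,r$ and all pairs of tiles $(t,t')\notin C_s$:
\begin{align}
&\bigl({\textstyle\bigvee}D\to\neg s\vee\neg r\bigr)\to\neg s\vee\neg r,\tag{R1}\\
&([s,\bar s]\to q_s)\wedge([s,r]\to t)\wedge([\bar s,r]\to t')\to\neg s\vee\neg\bar s\vee\neg r,\tag{R2}\\
&(q_s\to\neg s\vee\neg\bar s)\to\neg s\vee(\bar s\to e).\tag{R3}
\end{align}
Our rule is $\Lambda_{\mathcal D}/\Theta$, where
\[
\Theta=(X_0\to e)\vee(X_1\to e)\vee(Y_0\to e)\vee(Y_1\to e).
\]
A line will now be represented by a single valuation. Informally, (R1) places a tile on each crossing pair, and $q_s$ marks pairs consisting of a line and a successor. The formula (R2) checks neighbouring tiles. The formula (R3) supplies successors, provided that $\bar s\to e$ can be refuted.

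\begin{lemma}\label{lem:adm1}
If $\mathcal D$ tiles a torus, then $\Lambda_{\mathcal D}/\Theta$ is not admissible in $L$.
\end{lemma}

\begin{proof}
Let $\tau$ be a tiling of a torus. For a finite set $P\supseteq\{c_1,c_2,c_3\}$, let $A_s\subseteq\Val$ be the set of valuations of sort $s$. Choose $P$ so large that there is a map $h$ that sends each $A_s$ onto the set of lines of sort $s$. Let $\delta_v$ be the conjunction of the literals true in $v\in\Val$, and put
\[
o_\ell=\neg{\textstyle\bigvee}\{\delta_v\mid h(v)=\ell\}.
\]
We say that a point $w$ of a model \emph{sees} $\ell$ if it refutes $o_\ell$. By \eqref{eq:neg}, this means that $h(\val(x))=\ell$ for some $x\in\max(w)$. Thus $w$ refutes $\neg s$ iff it sees a line of sort $s$.

Let $\sigma$ fix $c_1,c_2,c_3$, and put
\begin{align*}
t^\sigma&={\textstyle\bigwedge}\{o_\ell\vee o_m\mid\text{$\ell,m$ cross and $\tau(\ell,m)\neq t$}\},\\
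q_s^\sigma&={\textstyle\bigwedge}\{o_\ell\vee o_m\mid\text{$\ell$ has sort $s$, $m$ has sort $\bar s$, and $m\neq\ell^+$}\},\\
e^\sigma&={\textstyle\bigwedge_s\bigvee}\{o_\ell\mid\text{$\ell$ has sort $s$}\}.
\end{align*}
Empty conjunctions are $\neg\bot$. A point refutes $e^\sigma$ iff it sees all lines of some sort.

To prove $\Lambda_{\mathcal D}^\sigma\in L$, let $w$ be a point of an $L$-model. As $\mathsf{wkp}\in L$, Lemma~\ref{lem:frames}(2) applies. For any distinct lines $\ell,m$ seen by $w$, it gives a point $u_{\ell m}\geq w$ that sees $\ell$ and $m$ and has just two maximal points above it. For each conjunct, we show that $w$ refutes the antecedent if it refutes the consequent.

\emph{Case} (R1). Here $w$ sees lines $\ell,m$ of sorts $s,r$. The point $u_{\ell m}$ forces $\tau(\ell,m)^\sigma$ and refutes $\neg s\vee\neg r$.

\emph{Case} (R2). Here $w$ sees lines $\ell,\ell',m$ of sorts $s,\bar s,r$. If $w$ forced the antecedent, then $u_{\ell\ell'}$, $u_{\ell m}$ and $u_{\ell'm}$ would force $q_s^\sigma$, $t^\sigma$ and $(t')^\sigma$, respectively. This would give $\ell'=\ell^+$, $\tau(\ell,m)=t$ and $\tau(\ell^+,m)=t'$, contrary to $(t,t')\notin C_s$.

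\emph{Case} (R3). Here $w$ sees a line $\ell$ of sort $s$, and some $u\geq w$ forces $\bar s$ and refutes $e^\sigma$. So $u$ sees all lines of some sort, which can only be $\bar s$. Hence $w$ sees $\ell^+$. The point $u_{\ell\ell^+}$ forces $q_s^\sigma$ and refutes $\neg s\vee\neg\bar s$.

It remains to refute $\Theta^\sigma$. If $L=\KP$, take the team model over $P$. If $L=\WKP_d$, take its submodel consisting of the teams with at most two members, the four teams $A_s$, and $\Val$. This submodel has depth at most four and satisfies the condition of Lemma~\ref{lem:frames}(2). In both cases we have an $L$-model in which each $A_s$ forces $s$ and refutes $e^\sigma$. So $\Val$ refutes $\Theta^\sigma$.
\end{proof}

For the converse, we attach a new maximal point to a given model.

\begin{definition}[Cone]
Let $w$ be a point of an $L$-model over $P$, and let $v\in\Val$. Put $W=\{u\mid u\geq w\}$. Let $U=W$ if $L=\KP$, and $U=\{w\}\cup\max(w)$ if $L=\WKP_d$. The \emph{cone} over $w$ and $v$ extends the submodel $W$ by a new maximal point $*$ and a new point $\hat u$ for each $u\in U$. The points above $\hat u$ are
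\[
*,\qquad\text{all $z\in W$ with $z\geq u$},\qquad\text{all $\hat z$ with $z\in U$ and $z\geq u$}.
\]
No new point is above a point of $W$. The point $*$ carries the valuation $v$, and $\hat u\Vdash p$ iff $u\Vdash p$ and $v(p)=1$.
\end{definition}

The cone is a model with least point $\hat w$. It has $W$ as a generated submodel, so forcing at the points of $W$ is unchanged. Moreover, $\max(\hat u)=\max(u)\cup\{*\}$.

\begin{lemma}\label{lem:cone}
If $w$ is not a minimal point of the given $L$-model, then the cone over $w$ and $v$ is an $L$-model.
\end{lemma}

\begin{proof}
The frame conditions need to be checked only at the points $\hat u$.

\emph{Case 1:} $L=\KP$. Let $\emptyset\neq S\subseteq\max(u)\cup\{*\}$. The least point $z\geq\hat u$ with $\max(z)\subseteq S$ is $u|S$ if $*\notin S$, and it is $*$ if $S=\{*\}$. In the remaining case it is $\hat y$, where $y=u|(S\setminus\{*\})$.

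\emph{Case 2:} $L=\WKP_d$. Since $w$ is not minimal, the points of $W$ have depth at most $d-1$. For $y\in\max(w)$, the point $\hat y$ has depth two. So $\hat w$ has depth at most $d$. The condition of Lemma~\ref{lem:frames}(2) is trivial at $\hat y$, as $\max(\hat y)=\{y,*\}$. At $\hat w$, a pair within $\max(w)$ has a witness above $w$, and a pair $\{y,*\}$ has the witness $\hat y$.
\end{proof}

\begin{lemma}\label{lem:adm2}
If $\Lambda_{\mathcal D}/\Theta$ is not admissible in $L$, then $\mathcal D$ tiles a torus.
\end{lemma}

\begin{proof}
Let $\sigma$ be a substitution with $\Lambda_{\mathcal D}^\sigma\in L$ and $\Theta^\sigma\notin L$. Let $P$ be the finite set of atoms in these two formulas. This time, let $A_s\subseteq\Val$ be the set of valuations that classically satisfy $s^\sigma$. The formulas $s^\sigma$ are pairwise inconsistent negations, so the four sets $A_s$ are disjoint.

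\emph{Step 1: each $A_s$ is non-empty.} Take an $L$-model with a point $w_0$ refuting $\Theta^\sigma$. For each sort $s$ there is a point $w_s\geq w_0$ that forces $s^\sigma$ and refutes $e^\sigma$. Then $\team(w_s)\subseteq A_s$. Note also that $w_s\neq w_0$, since otherwise $w_{\bar s}$ would force both $s^\sigma$ and $\bar s^\sigma$.

\emph{Step 2: for every $v\in A_s$ there is $f(v)\in A_{\bar s}$ with $\{v,f(v)\}\models q_s^\sigma$.} Put $w=w_{\bar s}$ and form the cone over $w$ and $v$. By Lemma~\ref{lem:cone}, it is an $L$-model, so $\hat w\Vdash\Lambda_{\mathcal D}^\sigma$. The point $\hat w$ refutes $\neg s^\sigma$ because it lies below $*$. It refutes $\bar s^\sigma\to e^\sigma$ because it lies below $w$. By (R3), some point $z$ of the cone forces $q_s^\sigma$ and refutes $\neg s^\sigma\vee\neg\bar s^\sigma$.

The points of $W$ force $\neg s^\sigma$, and $*$ forces $\neg\bar s^\sigma$. Hence $z=\hat u$ for some $u\in U$. Choose $y\in\max(u)$ and put $f(v)=\val(y)\in A_{\bar s}$. Then $\hat y\geq\hat u$, so $\hat y\Vdash q_s^\sigma$. The submodel generated by $\hat y$ consists of $\hat y$, $y$ and $*$, and an atom holds at $\hat y$ iff it holds at both other points. It is therefore isomorphic to the submodel of the team model generated by $\{v,f(v)\}$. This proves the claim.

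\emph{Step 3: construction of the torus.} The map $f$ sends the finite set $A_{X_0}\cup A_{X_1}$ into itself, alternating between its two parts. So it has a cycle of even length, which we enumerate starting in $A_{X_0}$. We do the same for $A_{Y_0}\cup A_{Y_1}$. The lengths of these cycles define a torus. For each of its lines $\ell$, of sort $s$, we obtain a valuation $v_\ell\in A_s$ such that
\begin{equation}\label{eq:edge}
\{v_\ell,v_{\ell^+}\}\models q_s^\sigma.
\end{equation}

\emph{Step 4: construction of the tiling.} Every team with at most three members satisfies $\Lambda_{\mathcal D}^\sigma$. Indeed, its subteams form a Medvedev frame of depth at most three, which is an $L$-frame.

Let $\ell,m$ be crossing lines of sorts $s,r$. The team $\{v_\ell,v_m\}$ refutes $\neg s^\sigma\vee\neg r^\sigma$, and none of its proper subteams does. By (R1), we can thus choose a tile $\tau(\ell,m)=\tau(m,\ell)$ with
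\begin{equation}\label{eq:cell}
\{v_\ell,v_m\}\models\tau(\ell,m)^\sigma.
\end{equation}
Now consider $T=\{v_\ell,v_{\ell^+},v_m\}$. Its subteams that satisfy $[s,\bar s]^\sigma$, $[s,r]^\sigma$ and $[\bar s,r]^\sigma$ are the subteams of $\{v_\ell,v_{\ell^+}\}$, $\{v_\ell,v_m\}$ and $\{v_{\ell^+},v_m\}$, respectively. By \eqref{eq:edge}, \eqref{eq:cell} and persistence, $T$ satisfies the $\sigma$-instance of
\[
([s,\bar s]\to q_s)\wedge([s,r]\to\tau(\ell,m))\wedge([\bar s,r]\to\tau(\ell^+,m)).
\]
But $T$ refutes $\neg s^\sigma\vee\neg\bar s^\sigma\vee\neg r^\sigma$. By (R2), it follows that $(\tau(\ell,m),\tau(\ell^+,m))\in C_s$. So $\tau$ is a tiling.
\end{proof}

\begin{theorem}[Undecidability of Admissibility]\label{thm:adm}
Let $L$ be $\KP$ or $\WKP_d$ with $d\geq4$. Then $L$ is decidable, but the set of rules admissible in $L$ is $\Pi^0_1$-complete. This holds already for rules with the fixed conclusion $\Theta$.
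\end{theorem}

\begin{proof}
The logic $L$ is finitely axiomatized and has the finite model property, so it is decidable. Non-admissibility is then recursively enumerable, by a search through all substitutions for the atoms of the rule. By Lemmas~\ref{lem:adm1} and~\ref{lem:adm2}, the rule $\Lambda_{\mathcal D}/\Theta$ is admissible iff $\mathcal D$ tiles no torus. Hardness follows from Theorem~\ref{thm:tiling}(2).
\end{proof}

Recall that a \emph{basis} is a set of admissible rules from which all admissible rules can be derived over $L$. A \emph{unifier} of $\varphi$ is a substitution $\sigma$ with $\varphi^\sigma\in L$. A set of unifiers is \emph{complete} if every unifier is, up to equivalence in $L$, an instance of one of its members. The results of \cite{Iem01} and \cite{Ghi99} for $\IPC$ have no analogues for our logics.

\begin{corollary}
The admissible rules of $L$ have no recursively enumerable basis. No algorithm computes a finite complete set of unifiers in $L$ for every formula.
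\end{corollary}

\begin{proof}
A recursively enumerable basis would make admissibility recursively enumerable. An algorithm for unifiers would decide the admissibility of $\varphi/\psi$, by testing whether each computed unifier of $\varphi$ also unifies $\psi$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theoremhood in $\KP$ is co2NEXPTIME-complete, and admissibility in $\KP$ is $\Pi^0_1$-complete. The difference lies in the number of valuations that matter. A formula fixes this number, so proof search can work with the subsets of one label. A rule does not, because a refuting substitution may use arbitrarily many atoms. The logic $\WKP_4$ shows that even finite axiomatizability, finite depth and coNP-completeness together do not make admissibility decidable.

We have not determined whether depth four can be lowered to three, nor how few atoms suffice in the rules. It would also be useful to have a syntactic proof of cut admissibility for $\mathsf{GKP}$.

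\appendix
\section{Proof of Lemma~\ref{lem:frames}}\label{app:frames}

(1) Assume the condition, and let $w\Vdash\neg p\to q\vee r$. Let $S$ be the set of points of $\max(w)$ that refute $p$. If $S$ is empty, no point above $w$ forces $\neg p$, and so $w\Vdash\neg p\to q$. Otherwise $w|S$ is the least point above $w$ that forces $\neg p$. It forces $q$ or $r$, so $w$ forces $\neg p\to q$ or $\neg p\to r$.

Conversely, suppose that the non-empty upset $\{u\geq w\mid\max(u)\subseteq S\}$ has minimal elements $u_1,\dots,u_j$ with $j\geq2$. Make $p$ true exactly at the maximal points outside $S$. Make $q$ true exactly at the points $u\geq u_1$, and $r$ exactly at the points $u$ with $u\geq u_i$ for some $i\geq2$. Then $w$ forces $\neg p\to q\vee r$, but neither $\neg p\to q$ nor $\neg p\to r$. Finally, $\max(w|S)=S$ because $S$ is included in the set whose least element is $w|S$.

(2) Assume the condition, and let $w$ refute both $\neg p\to\neg q$ and $\neg p\to\neg r$. There are $x,y\in\max(w)$ with $x\Vdash\neg p\wedge q$ and $y\Vdash\neg p\wedge r$. A point $u\geq w$ with $\max(u)=\{x,y\}$ forces $\neg p$ and refutes $\neg q\vee\neg r$. So $w$ refutes the antecedent of $\mathsf{wkp}$.

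Conversely, suppose that the condition fails for $w,x,y$. Then $x\neq y$. Make $q$ true only at $x$, $r$ only at $y$, and $p$ exactly at the other maximal points. Every $u\geq w$ that forces $\neg p$ has $\max(u)=\{x\}$ or $\max(u)=\{y\}$, so it forces $\neg q\vee\neg r$. But $w$ refutes both $\neg p\to\neg q$ and $\neg p\to\neg r$.\qed

\section{Proof of Proposition~\ref{prop:conp}}\label{app:conp}

By Glivenko's theorem, $\varphi$ is a classical tautology iff $\neg\neg\varphi\in\WKP_d$. This gives hardness. Both the frame conditions and forcing can be checked in polynomial time. For membership, it therefore suffices to find countermodels of polynomial size.

Let $\varphi$, of size $n$, be refuted at a point $w$ of a $\WKP_d$-model. For each point $u$, define a set $E(u)$ of points above $u$ by recursion on depth. It contains $u$ and one point of $\max(u)$. Moreover, for each subformula $\chi\to\theta$ of $\varphi$ such that $u$ refutes both $\chi\to\theta$ and $\chi$, choose a point $u'>u$ that forces $\chi$ and refutes $\theta$, and include $E(u')$. Then $|E(u)|\leq(n+2)^d$.

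Put $W_0=E(w)$. For each $u\in W_0$ and all $x,y\in\max(u)\cap W_0$, choose $u'\geq u$ with $\max(u')=\{x,y\}$. Let $W_1$ be the union of $W_0$ and all these sets $E(u')$. For fixed $d$, its size is polynomial in $n$.

Every implication in $\varphi$ that is refuted at a point of $W_1$ has a witness in $W_1$; if the point forces the antecedent, it is its own witness. By induction, the submodel on $W_1$ agrees with the original model on all subformulas of $\varphi$. Its depth is at most $d$. Its maximal points are maximal in the original model, and they all lie in $W_0$. The condition of Lemma~\ref{lem:frames}(2) thus holds at the points of $W_0$ by construction. It holds trivially at the other points, which lie below at most two maximal points. So $W_1$ is a $\WKP_d$-model refuting $\varphi$.\qed

\end{document}
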